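\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Metastates of the long-range Ising chain]{Metastates of the long-range Ising chain with random boundary conditions at all subcritical temperatures}
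\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ising chain with couplings decaying like $r^{-\alpha}$, $1<\alpha<2$, and with i.i.d.\ symmetric boundary spins. Below the critical temperature the finite-volume Gibbs measures do not converge for a fixed boundary condition. Their limit in distribution, the metastate, was found by Endo, van Enter and Le Ny at sufficiently low temperature and for $\alpha\neq3/2$. They left the threshold $\alpha=3/2$ open. We determine the metastate for every $\alpha\in(1,2)$ and every subcritical temperature. For $\alpha\le 3/2$ it is the equal mixture of point masses at the two pure phases, and the phase is selected by the sign of an explicit linear function of the boundary spins. For $\alpha>3/2$ it is an atomless law supported on all mixtures of the phases. In both cases every mixture is almost surely a limit point. We also find the limit of the empirical metastate, which is random exactly when $\alpha<3/2$.
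\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The long-range Ising chain, or Dyson model, is a system of spins $\s\in\Omega=\{-1,1\}^\Z$ in which two spins at distance $r$ interact with a strength $J(r)>0$. Fix an inverse temperature $\beta>0$. For a finite set $\La\subset\Z$ and a field $h\in\R^\La$, let $\av{\cdot}_{\La,h}$ be the probability measure on $\{-1,1\}^\La$ with weights proportional to
\[
 \exp\Big\{\beta\sum_{\{x,y\}\subset\La}J(|x-y|)\s_x\s_y+\beta\, h\cdot\s\Big\},\qquad h\cdot\s=\sum_{x\in\La}h_x\s_x .
\]
The choice $h=0$ gives the \emph{free} measure $\av{\cdot}_\La$. A \emph{boundary condition} $\zeta\in\Omega$ generates the field $h_x=\sum_{y\notin\La}J(|x-y|)\zeta_y$. We denote the resulting measure by $\mu_\La^\zeta$, and regard it as a measure on $\Omega$ by setting $\s=\zeta$ outside $\La$.

\begin{asm}\label{Jasm}
The function $J$ is positive and nonincreasing, and $r^\alpha J(r)\to1$ as $r\to\infty$ for some $\alpha\in(1,2)$.
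\end{asm}

The constant boundary conditions $\pm1$ lead, as $\La\uparrow\Z$, to the pure phases $\mu^\pm$. Let $m=m(\beta)=\mu^+(\s_0)$ and $\beta_c=\inf\{\beta:m(\beta)>0\}$. Dyson \cite{Dyson} proved that $\beta_c<\infty$. For $\beta<\beta_c$ there is only one Gibbs measure, and the boundary condition plays no role in the limit.

\begin{asm}\label{basm}
$\beta>\beta_c$.
\end{asm}

The Gibbs measures are then exactly the mixtures
\[
 \mu_t=\frac{e^{t}\mu^++e^{-t}\mu^-}{e^t+e^{-t}},\qquad t\in[-\infty,\infty];
\]
see \cite[Chapter 9]{Georgii} and \cite{Raoufi}. We ask which of them is selected by a boundary condition that favours neither phase.

\begin{asm}\label{easm}
Under $\P$, the boundary spins $\eta=(\eta_y)_{y\in\Z}$ are i.i.d.\ and uniform on $\{-1,1\}$.
\end{asm}

Let $\La_N=\{-N,\dots,N\}$ and $\mu_N^\eta=\mu_{\La_N}^\eta$. This is a random element of the compact space $\mathcal M_1$ of probability measures on $\Omega$. We fix a metric $\dist$ for the weak topology on $\mathcal M_1$, and write $\Lra$ for convergence in distribution. Newman and Stein \cite{NS92} proposed random boundary conditions as an example of \emph{chaotic size dependence}, in which the finite-volume measures fail to converge for typical disorder. One then looks for a limit of the law of $\mu_N^\eta$, which is called the \emph{metastate} \cite{AW,NS97}. For the nearest-neighbour model at low temperature this was done in \cite{EMN} for weak boundary couplings, and in \cite{ENS} in two dimensions. For the long-range chain the following is known. (The decay exponent is written $2-\alpha$ in \cite{ELN}.)

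\begin{thm}[Endo, van Enter and Le Ny \cite{ELN}]\label{elnthm}
Let $J(1)\ge1$ and $J(r)=r^{-\alpha}$ for $r\ge2$, and suppose that $\beta$ is sufficiently large.
\begin{enumerate}
\item If $\alpha\in(1,3/2)$, the metastate is $\frac12\delta_{\mu^+}+\frac12\delta_{\mu^-}$.
\item If $\alpha\in(3/2,2]$, the metastate is a non-trivial law whose support consists of all the mixtures $\mu_t$.
\end{enumerate}
\end{thm}

The threshold $\alpha=3/2$ is left open in \cite{ELN}. There the boundary energy diverges, but its variance grows only logarithmically. Moreover, the proof of Theorem \ref{elnthm} uses contours and cluster expansions, so it gives no information near $\beta_c$. We settle the threshold case and remove the restriction on the temperature, for all $\alpha\in(1,2)$.

To state the results, put $M_I=\sum_{x\in I}\s_x$ for $I\subset\Z$. Since $|\La_N|$ is odd, $M_{\La_N}$ is never zero. Define
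\begin{equation}\label{Ldef}
 L_N=L_N(\eta)=\frac12\log\frac{\mu_N^\eta(M_{\La_N}>0)}{\mu_N^\eta(M_{\La_N}<0)} .
\end{equation}
Our first result reduces the problem to this real random variable.

\begin{thm}\label{reduction}
Under Assumptions \ref{Jasm}--\ref{easm}, $\dist(\mu_N^\eta,\mu_{L_N})\to0$, $\P$-a.s.
\end{thm}

For slow decay, $L_N$ is governed by the boundary energy of the all-plus configuration,
\[
 W_N=\sum_{x\in\La_N}\sum_{y\notin\La_N}J(|x-y|)\eta_y,\qquad s_N^2=\Var W_N .
\]
If $\alpha<3/2$ then $s_N\asymp N^{3/2-\alpha}$, and if $\alpha=3/2$ then $s_N^2\sim8\log N$.

\begin{thm}\label{slow}
Let Assumptions \ref{Jasm}--\ref{easm} hold with $\alpha\le3/2$. Then
\[
 \frac{L_N-\beta m W_N}{s_N}\to0\quad\text{in probability},
\]
and $L_N/s_N$ converges in distribution to a centered Gaussian with variance $\beta^2m^2$. Consequently $\dist(\mu_N^\eta,\mu^{\sgn W_N})\to0$ in probability, and the law of $\mu_N^\eta$ converges to $\frac12\delta_{\mu^+}+\frac12\delta_{\mu^-}$.
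\end{thm}

For fast decay, each end of $\La_N$ makes a finite contribution. We show in Section \ref{sec:fast} that the free measure on the half-line $\{0,1,\dots\}$ splits into two phases $\nu^\pm$, under which $M_{[0,n)}/n\to\pm m$. For a sequence of signs $\xi=(\xi_j)_{j\ge1}$ let
\begin{equation}\label{Fdef}
 u_i(\xi)=\sum_{j\ge1}J(i+j)\xi_j\quad(i\ge0),\qquad
 F(\xi)=\frac12\log\frac{\nu^+(e^{\beta u(\xi)\cdot\s})}{\nu^-(e^{\beta u(\xi)\cdot\s})}.
\end{equation}
If $\alpha>3/2$ and $\xi$ is i.i.d.\ uniform, then $u(\xi)$ is a.s.\ summable, so $F(\xi)$ is a.s.\ finite.

\begin{thm}\label{fast}
Let Assumptions \ref{Jasm}--\ref{easm} hold with $\alpha>3/2$, and let $F,F'$ be independent copies of $F(\xi)$. Then $L_N\Lra F+F'$ and $\mu_N^\eta\Lra\mu_{F+F'}$. The law of $F+F'$ is symmetric, has no atoms, and has support $\R$.
\end{thm}

\begin{rem}
For $N\ge k$ the measure $\mu_N^\eta$ does not depend on $(\eta_y)_{|y|\le k}$. The joint law of $(\eta,\mu_N^\eta)$ therefore converges to a product, and the limit laws in Theorems \ref{slow} and \ref{fast} are the metastates in the sense of Aizenman and Wehr \cite{AW}.
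\end{rem}

When $\alpha\le3/2$ the proper mixtures carry no weight in the metastate. We can say how rare they are, and that all of them occur nonetheless.

\begin{thm}\label{points}
Let Assumptions \ref{Jasm}--\ref{easm} hold.
\begin{enumerate}
\item If $\alpha\le3/2$, then $\P(L_N\in I)\asymp 1/s_N$ as $N\to\infty$, for every bounded interval $I$ of positive length.
\item For every $\alpha\in(1,2)$, the set of limit points of $(\mu_N^\eta)_{N\ge1}$ is $\P$-a.s.\ equal to $\{\mu_t:t\in[-\infty,\infty]\}$.
\end{enumerate}
\end{thm}

For $\alpha<3/2$ and low temperature, the upper bound in part (1) was obtained in \cite[Proposition 1]{ELN} up to a factor $N^\e$.

Finally we consider the \emph{empirical metastate} $\kappa_N=\frac1N\sum_{n=1}^N\delta_{\mu_n^\eta}$ of Newman and Stein \cite{NS97}. Here the threshold differs from the regimes on both sides of it. For $\alpha<3/2$, let $B(dz)$ be a white noise on $\R$ and set
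\[
 \mathcal W(r)=\int_{|z|>r}\Big(\int_{-r}^r|z-x|^{-\alpha}\,dx\Big)B(dz),\qquad
 \Theta=\int_0^1\one_{\{\mathcal W(r)>0\}}\,dr .
\]

\begin{cor}\label{empirical}
Let Assumptions \ref{Jasm}--\ref{easm} hold.
\begin{enumerate}
\item If $\alpha<3/2$, then $\kappa_N\Lra\Theta\delta_{\mu^+}+(1-\Theta)\delta_{\mu^-}$. The variable $\Theta$ has mean $1/2$ and positive variance, and $\kappa_N$ does not converge in probability.
\item If $\alpha=3/2$, then $\kappa_N\to\frac12\delta_{\mu^+}+\frac12\delta_{\mu^-}$ in probability.
\item If $\alpha>3/2$, then $\kappa_N$ converges in probability to the law of $\mu_{F+F'}$.
\end{enumerate}
\end{cor}

\begin{rem}
Random limits of empirical metastates were found by K\"ulske \cite{Kulske} in mean-field models. Read along the full sequence of volumes, the middle case of Theorem 3 in the arXiv version of \cite{ELN} would give each phase the almost sure frequency $1/2$ when $\alpha<3/2$. By part (1), this is true only of the expected frequencies.
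\end{rem}

\begin{rem}
We do not treat the inverse-square case $\alpha=2$, which Theorem \ref{elnthm} covers at low temperature. Our arguments use $N^{2-\alpha}\to\infty$ in an essential way.
\end{rem}

Section \ref{sec:bg} collects the known results that we use. In Section \ref{sec:ld} we prove a large deviation bound of order $\exp(-cn^{2-\alpha})$ for the free measure. It is strong enough to survive the boundary field, whose total size is roughly $N^{3/2-\alpha}$. In Section \ref{sec:red} we turn this macroscopic information into local information and prove Theorem \ref{reduction}. The idea is to reveal the spins from the boundary inwards and stop at a first passage time of their sum. The revealed spins then exert a positive field on all the remaining ones. Theorems \ref{slow} and \ref{fast} are proved in Sections \ref{sec:slow} and \ref{sec:fast}, and Theorem \ref{points} and Corollary \ref{empirical} in Section \ref{sec:as}. The letters $c,C$ denote positive constants whose values may vary, and which may depend on $J$, $\beta$ and any parameter that has been fixed.

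\section{Background}\label{sec:bg}

Intervals of sites are always intervals of $\Z$. We write $\av{E}$ for the probability of an event $E$, and $\av{f;E}$ for $\av{f\one_E}$. Fix $c_0>0$ with $J(r)\ge c_0r^{-\alpha}$ for all $r\geq1$. The total coupling between an interval of length $n$ and a site at distance $j$ from it is
\begin{equation}\label{adef}
 a_n(j)=\sum_{i=0}^{n-1}J(j+i)\asymp\min\{j^{1-\alpha},\,nj^{-\alpha}\}.
\end{equation}
Thus $W_N=\sum_{j\ge1}a_{2N+1}(j)(\eta_{N+j}+\eta_{-N-j})$, and
\begin{equation}\label{asum}
 \sum_{j\ge1}a_n(j)^2\asymp n^{3-2\alpha}\quad\text{if }\alpha<3/2,\qquad
 \sum_{j\ge1}a_n(j)^2\sim4\log n\quad\text{if }\alpha=3/2 .
\end{equation}
We will repeatedly sum by parts. If $v_0\ge v_1\ge\dots\ge0$ is summable and $(z_i)$ is bounded, then
\begin{equation}\label{abel}
 \sum_{i\ge0}v_iz_i=\sum_{i\ge1}(v_{i-1}-v_i)(z_0+\dots+z_{i-1}).
\end{equation}

We use two correlation inequalities; see \cite[Chapter 3]{FV}. By the FKG inequality, $\av{f}_{\La,h}$ is nondecreasing in $h$ when $f$ is increasing. By the Griffiths inequalities, if $h\ge0$ then $\av{\prod_{x\in A}\s_x}_{\La,h}$ is nondecreasing in $h$ and in $\La\supset A$.

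Let $\phi_{\La}=\phi_{\La,\beta}$ be the free random-cluster measure with cluster weight $2$ on the complete graph over $\La$, with edge parameters $1-e^{-2\beta J(|x-y|)}$. Assigning independent uniform signs to its clusters produces $\av{\cdot}_\La$. Given all other edges, an edge of length $r$ is open with probability at least $\tanh(\beta J(r))$. Note that $1-\tanh x\le e^{-x}$ for $x\geq0$. We need the following facts; see \cite{ACCN} and \cite[Chapters 3 and 4]{Grimmett} for background.
\begin{itemize}
\item[(R1)] Let $B_1,\dots,B_r$ be disjoint subsets of $\La$. Then $\phi_\La$ stochastically dominates the measure under which the edges inside $B_i$ have law $\phi_{B_i}$, each other edge $\{x,y\}$ is open with probability $\tanh(\beta J(|x-y|))$, and all these are independent.
\item[(R2)] If $\beta'=\beta-\delta\in(0,\beta)$, then $\phi_{\La,\beta}$ dominates the union of a sample of $\phi_{\La,\beta'}$ and an independent Bernoulli percolation with parameters $\tanh(\delta J(|x-y|))$.
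\item[(R3)] As $\La\uparrow\Z$, $\phi_{\La,\beta}$ increases to a translation invariant measure $\phi_{\Z,\beta}$. This measure has at most one infinite cluster, and the origin belongs to it with probability $m(\beta)$. The function $m$ is continuous on $(\beta_c,\infty)$.
\end{itemize}
For (R1), sample the other edges first, and then compare boundary conditions. For (R2), split each edge into two parallel edges with parameters corresponding to $\beta'$ and $\delta$, and argue in the same way. In (R3), uniqueness of the infinite cluster is due to Gandolfi, Keane and Newman \cite{GKN}. The density $m(\beta)$ is that of the wired measure \cite{ACCN}. Raoufi \cite[Corollaries 1 and 3]{Raoufi} proved, for all summable, irreducible, translation invariant ferromagnetic couplings, that the free and wired measures coincide and that $m$ is continuous away from $\beta_c$.

\section{Concentration of the magnetization under the free measure}\label{sec:ld}

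This section is devoted to the following bound.

\begin{prop}\label{LD}
For every $\e>0$ there are $c,C>0$ such that, for every finite $\La\subset\Z$ and every interval $I\subset\La$,
\[
 \big\langle\,\big||M_I|-m|I|\big|>\e|I|\,\big\rangle_\La\le C\exp\{-c|I|^{2-\alpha}\}.
\]
\end{prop}

At low temperature, large deviations of the magnetization are studied in \cite{CMP}. We follow Pisztora's strategy \cite{Pisztora} of deducing them from the presence of a large cluster. Merging clusters across scales is a familiar tool in long-range percolation \cite{Berger,Biskup}. Berger, Johansson and \"Oberg \cite{BJO} combine it with sprinkling for the present random-cluster model, to show that the half-line and the line have the same critical point. We need a cluster of nearly the full density $m$, so we give a complete argument. Let $K(B)$ be the size of the largest cluster of a configuration on $B$.

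\begin{lem}\label{meancluster}
Let $\e\in(0,m)$. If $B$ is an interval whose length is a sufficiently large power of $2$, then $\phi_B[K(B)]\ge(m-\e)|B|$.
\end{lem}

\begin{proof}
By (R3), choose $\beta'=\beta-\delta\in(\beta_c,\beta)$ with $m(\beta')\ge m-\e/4$. Since $\alpha<2$, there is a power $b$ of $2$ such that
\begin{equation}\label{bchoice}
 (c_0\delta)^{-1/2}\sum_{i\ge1}(2^ib)^{\alpha/2-1}\le\e/4 .
\end{equation}
Let $\omega$ have law $\phi_{B,\beta'}$, and let $\omega'$ be the independent Bernoulli percolation in (R2). Call \emph{dyadic} the intervals obtained by halving $B$ repeatedly until the length is $b$. For each dyadic $Q$ we construct a set $\cC(Q)\subset Q$ that lies in one cluster of $\omega\cup\omega'$, and depends only on $\omega$ and on the edges of $\omega'$ inside $Q$.

If $|Q|=b$, let $\cC(Q)$ be a largest intersection of $Q$ with a cluster of $\omega$. The mean of $|\cC(Q)|$ increases with $B$. As $B\uparrow\Z$, its limit is at least the mean under $\phi_{\Z,\beta'}$ of the largest number of sites of $Q$ connected to each other within any fixed neighbourhood of $Q$. Enlarging the neighbourhood and using (R3), we see that the limit is at least $m(\beta')b$. Hence the mean is at least $(m-\e/2)b$ for every $Q$ beyond a fixed distance from $B^c$. For $B$ long enough, the sum of these means over all dyadic $Q$ of length $b$ is at least $(m-3\e/4)|B|$.

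Now let $Q$ have halves $Q'$ and $Q''$. If an edge of $\omega'$ joins $\cC(Q')$ to $\cC(Q'')$, let $\cC(Q)$ be their union. Otherwise let it be the larger of the two. The edges of $\omega'$ between $Q'$ and $Q''$ have not been used before. So if the smaller set has $u$ elements, the conditional expectation of the loss $|\cC(Q')|+|\cC(Q'')|-|\cC(Q)|$ is at most
\[
 u\exp\{-c_0\delta u^2|Q|^{-\alpha}\}\le(c_0\delta)^{-1/2}|Q|^{\alpha/2}.
\]
There are $|B|/(2^ib)$ dyadic intervals of length $2^ib$. By \eqref{bchoice} the total expected loss is at most $\e|B|/4$. Thus $|\cC(B)|$ has mean at least $(m-\e)|B|$, and (R2) completes the proof.
\end{proof}

\begin{lem}\label{giant}
For $\e\in(0,m/2)$ and every interval $I$ of length $n$,
\[
 \phi_I\big(K(I)<(m-\e)n\big)\le C\exp\{-cn^{2-\alpha}\}.
\]
\end{lem}

\begin{proof}
We may assume that $n$ is large. Let $k$ be the power of $2$ in $[Dn^{\alpha-1},2Dn^{\alpha-1})$, where $D$ is a constant to be chosen. Place $r=\lfloor n/k\rfloor$ disjoint intervals of length $k$ in $I$. It suffices to prove the bound for the dominated measure in (R1).

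Select a largest cluster in each of the $r$ intervals, and let $T$ be the sum of their sizes. These sizes are independent and at most $k$. By Lemma \ref{meancluster} with $\e/4$ in place of $\e$, the mean of $T$ is at least $(m-\e/2)n$. Hoeffding's inequality gives $T\ge(m-3\e/4)n$ outside an event of probability $\exp\{-\e^2n/(8k)\}\le\exp\{-cn^{2-\alpha}\}$.

Condition on the edges inside the intervals, and suppose that this bound on $T$ holds. Merge the selected clusters using the open edges between them. If every merged component has fewer than $T-\e n/4$ sites, the selected clusters can be divided into two groups, each with at least $\e n/4$ sites, and with no open edge between the groups. Indeed, take as one group a component with at least $\e n/4$ sites if there is one. Otherwise add components one at a time until that size is reached. By a union bound, the probability that such a division exists is at most
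\[
 2^r\exp\{-\beta c_0(\e n/4)^2n^{-\alpha}\}.
\]
Since $r\le n^{2-\alpha}/D$, this is at most $\exp\{-cn^{2-\alpha}\}$ if $D$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LD}]
Let $n=|I|$, and assume without loss of generality that $\e<m$. If $B$ is an interval of a sufficiently large fixed length, the mean of $M_B$ with plus boundary condition on $B$ is at most $(m+\e/6)|B|$. By FKG the same bound holds for its conditional mean under $\av{\cdot}_\La$, given the spins in $\La\setminus B$. Dividing $I$ into such intervals and using Azuma's inequality and spin-flip symmetry, we get
\begin{equation}\label{upper}
 \big\langle|M_I|>(m+\e/3)n\big\rangle_\La\le Ce^{-cn}.
\end{equation}

For the lower deviation, generate the spins from $\phi_\La$. Let $\cC$ be a cluster having the largest intersection with $I$, and let $\s_\cC$ be its sign. By (R1) and Lemma \ref{giant}, $|\cC\cap I|\ge(m-\e/3)n$ outside an event of probability $C\exp\{-cn^{2-\alpha}\}$. Reversing the signs of all other clusters preserves the measure, and changes $M_I$ to a value $M_I'$ with
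\[
 \s_\cC M_I'=2|\cC\cap I|-\s_\cC M_I .
\]
If $|\cC\cap I|\ge(m-\e/3)n$ and $|M_I|<(m-\e)n$, then $|M_I'|>(m+\e/3)n$. The lower deviation is therefore also controlled by \eqref{upper}.
\end{proof}

\section{Reduction to the weights of the two phases}\label{sec:red}

Let $h^N$ be the field on $\La_N$ generated by $\eta$. We call $\eta$ \emph{$N$-regular} if
\[
 |h_x^N|\le(\log N)\,(N+1-|x|)^{1/2-\alpha}\quad\text{for all }x\in\La_N .
\]
Since $\Var h_x^N\le C(N+1-|x|)^{1-2\alpha}$, Hoeffding's inequality gives
\begin{equation}\label{regular}
 \P(\eta\text{ is not $N$-regular})\le C\exp\{-c(\log N)^2\}.
\end{equation}
In particular, $\eta$ is a.s.\ $N$-regular for all large $N$.

Let $\ell_N=\lceil(\log N)^6\rceil$ if $\alpha=3/2$, and $\ell_N=\lceil\sqrt N\rceil$ otherwise. For $\e\in(0,m/4]$ define
\[
 G_N^\pm=\big\{\,\big|M_I\mp m|I|\big|\le\e|I|\text{ for all intervals }I\subset\La_N\text{ with }|I|\ge\ell_N\big\}.
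\]
Unless stated otherwise, $\e=m/4$. We will work with the following substitute for $L_N$:
\begin{equation}\label{Xdef}
 X_N=\frac12\log\frac{\av{e^{\beta h^N\cdot\s};G_N^+}_{\La_N}}{\av{e^{\beta h^N\cdot\s};G_N^-}_{\La_N}} .
\end{equation}

\begin{lem}\label{good}
Fix $\e\in(0,m/4]$. Then $\av{G_N^+\cup G_N^-}_{\La_N}\to1$. Moreover $\mu_N^\eta(G_N^+\cup G_N^-)\to1$ and $L_N-X_N\to0$, uniformly over $N$-regular $\eta$.
\end{lem}

\begin{proof}
Suppose that $\big||M_I|-m|I|\big|\le\e|I|$ for all intervals $I\subset\La_N$ with $|I|\ge\ell_N$. None of these $M_I$ vanishes, and adding a site to $I$ changes $M_I$ by one. So all of them have the sign of $M_{\La_N}$, and $G_N^+\cup G_N^-$ occurs. By Proposition \ref{LD}, the complement of $G_N^+\cup G_N^-$ thus has free probability $p_N\le CN^2\exp\{-c\ell_N^{2-\alpha}\}$.

For $N$-regular $\eta$, the norm $\|h^N\|_1$ is $O(N^{3/2-\alpha}\log N)$ if $\alpha<3/2$, and $O((\log N)^2)$ if $\alpha\ge3/2$. Since $1-\alpha/2>3/2-\alpha$, in every case $\log N+\|h^N\|_1=o(\ell_N^{2-\alpha})$. Hence $e^{2\beta\|h^N\|_1}p_N\to0$.

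For large $N$, the numerator and denominator in \eqref{Xdef} are both at least $e^{-\beta\|h^N\|_1}/3$. Replacing $G_N^\pm$ by the larger events $\{\pm M_{\La_N}>0\}$ increases each of them by at most $e^{\beta\|h^N\|_1}p_N$. All the claims follow.
\end{proof}

The next lemma says that a very weak positive field is enough to select the plus phase.

\begin{lem}\label{weakfield}
Suppose that $Nb_N\to\infty$. Let $I_N$ be finite intervals containing $[-N/4,N/4]$, and let $\zeta_N$ be boundary conditions whose field is at least $b_N$ at every site of $I_N$. Then $\mu_{I_N}^{\zeta_N}\to\mu^+$.
\end{lem}

\begin{proof}
Fix $x\in\Z$ and $\lambda>0$, and let $n=\lfloor N/8\rfloor$. For large $N$ we have $b_N\ge\lambda/n$, and $I_N$ contains each of the $n$ intervals $I\ni x$ of length $n$. By the Griffiths inequalities, $\mu_{I_N}^{\zeta_N}(\s_x)\ge\av{\s_x}_{I,\lambda/n}$ for each of them. Averaging over $I$ and translating, we obtain
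\[
 \mu_{I_N}^{\zeta_N}(\s_x)\ge
 \frac{\big\langle n^{-1}M_{[0,n)}\,e^{\beta\lambda M_{[0,n)}/n}\big\rangle_{[0,n)}}{\big\langle e^{\beta\lambda M_{[0,n)}/n}\big\rangle_{[0,n)}} .
\]
By Proposition \ref{LD} and symmetry, the right side tends to $m\tanh(\beta\lambda m)$. As $\lambda$ is arbitrary, any limit point $\mu$ of $\mu_{I_N}^{\zeta_N}$ satisfies $\mu(\s_x)\ge m$ for all $x$. By FKG, $\mu$ is stochastically dominated by $\mu^+$. A monotone coupling now shows that $\mu=\mu^+$.
\end{proof}

A block of spins with positive magnetization need not exert a positive field on nearby sites. It does so if we cut it at the right place. Let $q_N=\lfloor mN/2\rfloor$, and define
\[
 k_+=\max\{k\in\La_N:M_{(k,N]}=q_N\},\qquad k_-=\min\{k\in\La_N:M_{[-N,k)}=q_N\},
\]
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Let $E_N^R=\{N/4\le k_+\le3N/4\}$ and $E_N^L=\{N/4\le-k_-\le3N/4\}$.

\begin{lem}\label{passage}
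The following hold for large $N$, as do their mirror images for $k_-$.
\begin{enumerate}
\item The event $\{k_+=k\}$ depends only on the spins in $(k,N]$. On this event,
\[
 \sum_{y=k+1}^NJ(y-x)\s_y\ge cN^{1-\alpha}\quad\text{for all }x\in[-N,k].
\]
\item $G_N^+\subset E_N^R$ and $G_N^-\cap E_N^R=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
As $k$ decreases from $N$, the sum $M_{(k,N]}$ starts at zero and moves by steps $\pm1$, and $k_+$ is its first passage time to $q_N$. This gives the first assertion. It also shows that, on $\{k_+=k\}$,
\[
 M_{(k,j]}=q_N-M_{(j,N]}>0\quad\text{for }k<j\le N .
\]
Since $J$ is nonincreasing, every term on the right of \eqref{abel} is nonnegative when we apply it to the sum in (1). The last term is $J(N-x)q_N\ge J(2N)q_N\ge cN^{1-\alpha}$.

On $G_N^+$, if $N-k\le N/4$ then $M_{(k,N]}\le\max\{\ell_N,5mN/16\}<q_N$. If $N-k=\lfloor3N/4\rfloor$ then $M_{(k,N]}\ge9mN/16-1>q_N$. So $E_N^R$ occurs. On $G_N^-$ we have $M_{(k,N]}\le\ell_N<q_N$ for every $k$.
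\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Fix an $\eta$ that is $N$-regular for all large $N$, and let $E_N=E_N^L\cap E_N^R$. Condition $\mu_N^\eta$ on values of $k_\pm$ compatible with $E_N$, and on the spins outside $[k_-,k_+]$. By Lemma \ref{passage}(1), the conditional law is the Gibbs measure on $[k_-,k_+]$ with the revealed boundary condition. Its field is everywhere at least
\[
 cN^{1-\alpha}-(\log N)(N/4)^{1/2-\alpha}\ge\tfrac c2N^{1-\alpha}
\]
for large $N$. Since $N^{2-\alpha}\to\infty$, Lemma \ref{weakfield} shows that these conditional laws converge to $\mu^+$, uniformly in the revealed spins. By Lemmas \ref{good} and \ref{passage}(2), the symmetric difference of $E_N$ and $\{M_{\La_N}>0\}$ has vanishing $\mu_N^\eta$-probability. Hence, for every local function $f$,
\[
 \mu_N^\eta(f;M_{\La_N}>0)=\mu^+(f)\,\mu_N^\eta(M_{\La_N}>0)+o(1).
\]
Regularity is preserved by $\eta\mapsto-\eta$, so the same holds with all signs reversed. Adding the two statements gives $\mu_N^\eta(f)=\mu_{L_N}(f)+o(1)$.
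\end{proof}

\section{The metastate for $\alpha\le3/2$}\label{sec:slow}

Formula \eqref{Xdef} defines $X_N$ for all $\eta\in[-1,1]^\Z$. Its advantage over $L_N$ is that its derivatives can be estimated for every $\eta$, regular or not.

\begin{lem}\label{derivative}
Let $\e\in(0,m/4]$, let $N$ be large, and let $y=\pm(N+j)$ with $j\ge1$. Then for every $\eta\in[-1,1]^\Z$ we have $|\partial X_N/\partial\eta_y|\le\beta a_{2N+1}(j)$ and
\begin{equation}\label{deriv}
 \Big|\frac{\partial X_N}{\partial\eta_y}-\beta m\,a_{2N+1}(j)\Big|\le\beta\big(\e a_{2N+1}(j)+2a_{\ell_N}(j)\big).
\end{equation}
\end{lem}

\begin{proof}
Take $y=N+j$, and let $H(\s)=\sum_{i=0}^{2N}J(j+i)\s_{N-i}$. The derivative equals $\beta/2$ times the difference of two averages of $H$, the first over $G_N^+$ and the second over $G_N^-$. The first bound follows from $|H|\le a_{2N+1}(j)$. On $G_N^\pm$,
\[
 \big|M_{(N-i,N]}\mp mi\big|\le\e i+2\min\{i,\ell_N\},\qquad1\le i\le2N+1 .
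\]
The right side is the sum of the first $i$ terms of the sequence $(\e+2\cdot\one_{\{l<\ell_N\}})_{l\ge0}$. Applying \eqref{abel} to both sides gives $|H\mp m\,a_{2N+1}(j)|\le\e a_{2N+1}(j)+2a_{\ell_N}(j)$ on $G_N^\pm$. This proves \eqref{deriv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Fix $\e\in(0,m/4]$. By spin-flip symmetry $X_N-\beta mW_N$ is an odd function of $\eta$, so it has mean zero. The Efron--Stein inequality and \eqref{deriv} give
\begin{align*}
 \E(X_N-\beta mW_N)^2&\le2\beta^2\sum_{j\ge1}\big(\e a_{2N+1}(j)+2a_{\ell_N}(j)\big)^2\\
 &\le2\beta^2\e^2s_N^2+16\beta^2\sum_{j\ge1}a_{\ell_N}(j)^2 .
\end{align*}
By \eqref{asum}, the last sum is $O(N^{3/2-\alpha})$ if $\alpha<3/2$, and $O(\log\log N)$ if $\alpha=3/2$. In both cases it is $o(s_N^2)$. Since $L_N-X_N\to0$ a.s.\ by Lemma \ref{good} and \eqref{regular}, we obtain for every $\delta>0$
\[
 \limsup_{N\to\infty}\P\big(|L_N-\beta mW_N|>\delta s_N\big)\le2\beta^2\e^2/\delta^2 .
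\]
Letting $\e\to0$ proves the first claim.

The coefficients of $W_N$ are uniformly bounded and $s_N\to\infty$. By Lindeberg's theorem, $W_N/s_N$ converges to a standard Gaussian. It follows that $|L_N|\to\infty$ in probability, and that $\P(\sgn L_N=\sgn W_N)\to1$. Theorem \ref{reduction} gives the remaining claims.
\end{proof}

\section{The metastate for $\alpha>3/2$}\label{sec:fast}

By the Griffiths inequalities, $\av{\cdot}_{[0,n)}$ converges to a spin-flip symmetric measure $\nu$ on the half-line, and Proposition \ref{LD} passes to the limit. By Borel--Cantelli, $|M_{[0,n)}|/n\to m$ $\nu$-a.s. The sign of $M_{[0,n)}$ is then eventually constant. We define
\[
 \nu^\pm=\nu\big(\,\cdot\;\big|\;M_{[0,n)}/n\to\pm m\big),
\]
so that $\nu=\frac12(\nu^++\nu^-)$. The main step is to show that the two ends of $\La_N$ are asymptotically independent given the phase. Write $\s^L=(\s_{-N+i})_{i\ge0}$ and $\s^R=(\s_{N-i})_{i\ge0}$.

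\begin{lem}\label{twoends}
Under the free measure on $\La_N$ conditioned on $\{\pm M_{\La_N}>0\}$, the finite-dimensional distributions of $(\s^L,\s^R)$ converge to those of $\nu^\pm\otimes\nu^\pm$.
\end{lem}

\begin{proof}
We begin with one end. By Proposition \ref{LD}, the $\av{\cdot}_{[0,n)}$-probability that $M_{[0,i)}$ vanishes for some $i\in[\ell,n]$ is at most $C\sum_{i\ge\ell}\exp\{-ci^{2-\alpha}\}$. The corresponding bound holds under $\nu$. We may therefore replace the sign of $M_{[0,n)}$ by that of $M_{[0,\ell)}$, and let first $n$ and then $\ell$ tend to infinity. This gives, for local $f$,
\begin{equation}\label{oneend}
 \av{f;\pm M_{[0,n)}>0}_{[0,n)}\to\tfrac12\nu^\pm(f).
\end{equation}
Since $|M_{[0,n)}|/n\to m$ in probability, it follows that for $\lambda>0$
\begin{equation}\label{oneendfield}
 \av{f}_{[0,n),\lambda/n}\to\frac{e^{\beta\lambda m}\nu^+(f)+e^{-\beta\lambda m}\nu^-(f)}{2\cosh(\beta\lambda m)} .
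\end{equation}

Now let $f$ and $g$ be local, with $f$ increasing, and work under $\av{\cdot}_{\La_N}$. By Lemmas \ref{good} and \ref{passage}(2), we may interchange $E_N^R$ and $\{M_{\La_N}>0\}$ at a cost $o(1)$. On $E_N^R$, let $Y_N$ be the conditional expectation of $f(\s^L)$ given $k_+$ and the spins in $(k_+,N]$. By Lemma \ref{passage}(1), it is an expectation on $[-N,k_+]$ in a field at least $cN^{1-\alpha}$. For every fixed $\lambda$, this field eventually exceeds $\lambda/N$. FKG and \eqref{oneendfield} thus give a deterministic sequence $\delta_N\to0$ with
\[
 Y_N\ge\nu^+(f)-\delta_N\quad\text{on }E_N^R .
\]
On the other hand, \eqref{oneend} gives $\av{Y_N-\nu^+(f);E_N^R}_{\La_N}\to0$. Together these imply $\av{|Y_N-\nu^+(f)|;E_N^R}_{\La_N}\to0$. For large $N$, the variable $g(\s^R)$ depends on $E_N^R$ only on the revealed spins. Therefore
\[
 \av{f(\s^L)g(\s^R);E_N^R}_{\La_N}=\nu^+(f)\av{g(\s^R);E_N^R}_{\La_N}+o(1)\to\tfrac12\nu^+(f)\nu^+(g).
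\]
Increasing local functions span all local functions, so the plus case is proved. The minus case follows by symmetry.
\end{proof}

For $u\in\ell^1$ let $\Phi(u)=\frac12\log\big(\nu^+(e^{\beta u\cdot\s})/\nu^-(e^{\beta u\cdot\s})\big)$, so that $F(\xi)=\Phi(u(\xi))$. The function $\Phi$ is odd and $\beta$-Lipschitz. The next lemma gives its derivative $\partial_v\Phi$ in directions $v$ that are spread out.

\begin{lem}\label{spread}
For all $b,\delta>0$ there is $\delta'>0$ with the following property. If $\|u\|_1\le b$, and $v\in\ell^1$ is positive and nonincreasing with $v_0\le\delta'\|v\|_1$, then
\[
 \big|\partial_v\Phi(u)-\beta m\|v\|_1\big|\le\delta\|v\|_1 .
\]
\end{lem}

\begin{proof}
By \eqref{abel}, for every $k\ge1$,
\[
 \Big|\frac{v\cdot\s}{\|v\|_1}\mp m\Big|\le\sup_{i\ge k}\Big|\frac{M_{[0,i)}}i\mp m\Big|+2k\delta' .
\]
The $\nu^\pm$-mean of the right side is small if $k$ is large and then $\delta'$ is small. Now $\partial_v\Phi(u)$ is $\beta/2$ times the difference of the means of $v\cdot\s$ under two probability measures, which have densities at most $e^{2\beta b}$ with respect to $\nu^+$ and $\nu^-$. The claim follows.
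\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Let $\xi^{\pm}=(\eta_{\pm(N+j)})_{j\ge1}$ and $F_N^\pm=F(\xi^\pm)$. We first show that
\begin{equation}\label{Lapprox}
 L_N-F_N^+-F_N^-\to0\quad\text{in probability}.
\end{equation}
We have $h_x^N=u_{N-x}(\xi^+)+u_{N+x}(\xi^-)$ and $\E|u_i(\xi^\pm)|\le C(i+1)^{1/2-\alpha}$. As a function of the field, $L_N$ is $\beta$-Lipschitz in $\ell^1$, just as $\Phi$ is. Setting $u_i(\xi^\pm)$ to zero for all $i\ge k$ therefore changes each term in \eqref{Lapprox} by $O(k^{3/2-\alpha})$ in mean, uniformly in $N$. The truncated fields range over a bounded subset of $\R^{2k}$. For them, Lemma \ref{twoends} shows that the expression in \eqref{Lapprox} tends to zero uniformly. Letting $k\to\infty$ proves \eqref{Lapprox}. Since $\xi^+$ and $\xi^-$ are independent, $L_N\Lra F+F'$. Theorem \ref{reduction} then gives $\mu_N^\eta\Lra\mu_{F+F'}$.

The law of $F$ is symmetric because $\Phi$ is odd. It remains to show that it has no atoms and full support, as these properties pass to $F+F'$. Let $v^j=(J(i+j))_{i\ge0}$, so that $u(\xi)=\sum_j\xi_jv^j$. Note that $\|v^j\|_1\asymp j^{1-\alpha}$ and $v_0^j\le C\|v^j\|_1/j$.

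To exclude atoms we use Sperner's theorem, as in Erd\H os's treatment of the Littlewood--Offord problem. Fix $b$ and $r$, take $n$ large, and condition on all $\xi_j$ with $j\notin(n,n+r]$. If $\|u(\xi)\|_1\le b$ for one choice of the remaining $r$ signs, then $\|u(\xi)\|_1\le b+1$ for all choices. In that case Lemma \ref{spread} shows that $F$ is strictly increasing in each of these signs, so its level sets are antichains. Hence, for every $t$,
\[
 \P(F=t)\le\P(\|u(\xi)\|_1>b)+C/\sqrt r .
\]
Letting $b,r\to\infty$ gives $\P(F=t)=0$.

Finally, let $S$ be the support of the law of $F$, and fix $t>0$. Since $\|v^j\|_1\to0$ and $\sum_j\|v^j\|_1=\infty$, we can choose $n'=n'(n)$ so that $V_n=\sum_{j=n}^{n'}v^j$ satisfies $\beta m\|V_n\|_1\to t$. Let $\xi^{(n)}$ be obtained from $\xi$ by setting the coordinates $n,\dots,n'$ to $+1$. Then
\[
 \E\|u(\xi^{(n)})-u(\xi)-V_n\|_1\le C\sum_{i\ge0}(i+n)^{1/2-\alpha}\to0 .
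\]
Applying Lemma \ref{spread} along the segment from $u(\xi)$ to $u(\xi)+V_n$, we get $F(\xi^{(n)})\to F(\xi)+t$ in probability. The law of $\xi^{(n)}$ is absolutely continuous with respect to that of $\xi$, so $F(\xi^{(n)})\in S$ a.s. Thus $S+t\subset S$ for all $t>0$, and by symmetry $S=\R$.
\end{proof}

\section{Behaviour along the sequence of volumes}\label{sec:as}

\subsection{Limit points}
For $\alpha\le3/2$ we need to estimate the probability that $X_N$ falls in a fixed interval. The error term in Theorem \ref{slow} is too large for this. We use instead the following lemma on monotone functions of independent signs, which is proved in Appendix \ref{app}.

\begin{lem}\label{local}
Let $(\xi_y)_{y\in D}$ be finitely many independent uniform signs, let $0<w_y\le1$, and put $s^2=\sum_yw_y^2$. Let $X$ be a function of the signs such that changing $\xi_y$ from $-1$ to $1$ always increases $X$ by an amount in $[\gamma w_y,\Gamma w_y]$, where $0<\gamma\le\Gamma$. Let $I$ be a bounded interval of positive length.
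\begin{enumerate}
\item $\P(X\in I)\le C/s$, where $C$ depends only on $\gamma,\Gamma$ and $I$.
\item For each $b>0$ there are $c,s_0>0$, depending only on $\gamma,\Gamma,I$ and $b$, such that $\P(X\in I)\ge c/s$ whenever $s\ge s_0$, $|\E X|\le bs$ and $\Gamma\max_yw_y\le|I|/4$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{points}]
Suppose first that $\alpha\le3/2$, and take $\e=m/4$. By \eqref{adef} there is a constant $C_1$ such that $2a_{\ell_n}(j)\le\frac m4a_{2n+1}(j)$ whenever $C_1\ell_n\le j\le n$. For $k\le n$ let
\[
 D_{n,k}=\{n+j:C_1\ell_n\le j\le k\},\qquad w_{n+j}=a_{2n+1}(j)\asymp j^{1-\alpha}.
\]
Fix the boundary spins outside $D_{n,k}$. By Lemma \ref{derivative}, $X_n$ then satisfies the hypothesis of Lemma \ref{local} with $\gamma=\beta m$ and $\Gamma=2\beta$, for large $n$. The largest weight tends to zero as $n\to\infty$. If $C_2$ is a large enough constant and $C_2\sqrt n\le k\le n$, the corresponding value of $s$ satisfies $s\asymp s_k$.

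Take $k=n$. We have $\E X_n=0$, and $\Var X_n\le\beta^2s_n^2$ by Lemma \ref{derivative} and the Efron--Stein inequality. So with probability at least $3/4$, the conditional mean of $X_n$ given the spins outside $D_{n,n}$ is at most $2\beta s_n$ in absolute value. Both parts of Lemma \ref{local} now apply conditionally, and give
\begin{equation}\label{onepoint}
 \P(X_n\in I)\asymp1/s_n .
\end{equation}
Applying this to a smaller and a larger interval, and using Lemma \ref{good} and \eqref{regular}, we obtain part (1).

Next let $N\le n<n'\le2N$, with $k=n'-n\ge C_2\sqrt{2N}$. The variable $X_{n'}$ does not depend on the spins in $D_{n,k}$. By Lemma \ref{local}(1),
\[
 \P(X_n\in I,\,X_{n'}\in I)\le C\,\P(X_{n'}\in I)/s_k .
\]
Let $Z_N$ be the number of $n\in[N,2N]$ with $X_n\in I$. By \eqref{onepoint}, $\E Z_N\asymp N/s_N$. Since $s_N\le C\sqrt N$,
\[
 \E Z_N^2\le C\,\E Z_N\Big(\sqrt N+\sum_{k=1}^N\frac1{s_k}\Big)\le C\,\E Z_N\,\frac N{s_N}\le C(\E Z_N)^2 .
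\]
Hence $\P(Z_N>0)\ge c$ for all large $N$, and $X_n\in I$ infinitely often with positive probability. This is a tail event for $\eta$, so it has probability one. Since $I$ is arbitrary and $L_n-X_n\to0$ a.s., every real number is a.s.\ a limit point of $(L_n)$.

If $\alpha>3/2$, Theorem \ref{fast} gives $\liminf_n\P(L_n\in I)>0$ for every open interval $I$. The zero--one law leads to the same conclusion. In both cases part (2) follows from Theorem \ref{reduction}, because $t\mapsto\mu_t$ is continuous on $[-\infty,\infty]$.
\end{proof}

\subsection{Empirical metastates}

\begin{proof}[Proof of Corollary \ref{empirical}]
If $\dist(\mu_n^\eta,\tilde\mu_n)\to0$ in probability, then the Ces\`aro averages of these distances tend to zero in mean. So we may replace $\mu_n^\eta$ by $\tilde\mu_n$ in the definition of $\kappa_N$.

For $\alpha>3/2$ we take $\tilde\mu_n=\mu_{F_n^++F_n^-}$, using \eqref{Lapprox}. The sequence $(F_n^+,F_n^-)$ is a fixed function of the shifts of the i.i.d.\ sequence $(\eta_j,\eta_{-j})_{j\ge1}$. Part (3) follows from the ergodic theorem.

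For $\alpha\le3/2$, Theorem \ref{slow} reduces the problem to $\Theta_N=\frac1N\sum_{n\le N}\one_{\{W_n>0\}}$. Its moments are
\begin{equation}\label{moments}
 \E\Theta_N^p=\int_{(0,1]^p}\P\big(W_{\lceil r_iN\rceil}>0,\ 1\le i\le p\big)\,dr_1\cdots dr_p .
\end{equation}
By Lindeberg's theorem, the limit of the integrand is determined by the limiting covariances.

Let $\alpha=3/2$ and $0<r<r'\le1$. By \eqref{adef},
\[
 \Cov(W_{\lceil rN\rceil},W_{\lceil r'N\rceil})\le C\sum_{j\le N}N^{-1/2}j^{-1/2}+C\sum_{j>N}N^2j^{-3}=O(1),
\]
with $C$ depending on $r$ and $r'$. Both variances are asymptotic to $8\log N$. Thus $\E\Theta_N\to1/2$ and $\E\Theta_N^2\to1/4$, which proves part (2).

Let $\alpha<3/2$. For $|z|>r$, the coefficient of $\eta_{\lfloor zN\rfloor}$ in $W_{\lceil rN\rceil}$ is asymptotic to $N^{1-\alpha}\int_{-r}^r|z-x|^{-\alpha}dx$. By \eqref{adef} and dominated convergence, the covariances of $N^{\alpha-3/2}W_{\lceil rN\rceil}$ converge to those of $\mathcal W(r)$. Hence \eqref{moments} converges to $\E\Theta^p$ for each $p$, and $\Theta_N\Lra\Theta$. The correlation $\rho(r,r')$ of $\mathcal W(r)$ and $\mathcal W(r')$ is strictly positive, so
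\[
 \Var\Theta=\frac1{2\pi}\int_0^1\!\!\int_0^1\arcsin\rho(r,r')\,dr\,dr'>0 .
\]
A limit of $\kappa_N$ in probability would be measurable with respect to the tail $\s$-field of $\eta$, and hence constant. This is impossible, and part (1) is proved.
\end{proof}

\appendix

\section{Proof of Lemma \ref{local}}\label{app}

Let $V=s^{-1}\sum_yw_y\xi_y$, and let $\P_\theta$ have density $e^{\theta V}/\E e^{\theta V}$ with respect to $\P$. Note that $1\le\E e^{\theta V}\le e^{\theta^2/2}$. Under $\P_\theta$ the signs are independent, with means $\tanh(\theta w_y/s)$. Let $X^{y,\pm}$ be the value of $X$ when $\xi_y$ is set to $\pm1$. For any function $\psi$, the Margulis--Russo formula reads
\begin{equation}\label{russo}
 \frac d{d\theta}\E_\theta\psi(X)=\sum_y\frac{w_y}{2s}\sech^2\Big(\frac{\theta w_y}s\Big)\,\E_\theta\big[\psi(X^{y,+})-\psi(X^{y,-})\big].
\end{equation}
Write $A=\{X\in I\}$.

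For part (1), let $\psi'$ be the indicator of the $\Gamma$-neighbourhood of $I$. The increment in \eqref{russo} is nonnegative, and on $A$ it is at least $\gamma w_y$. Since $w_y\le s$, the derivative is at least $\frac12\gamma s\sech^2(T)\,\P_\theta(A)$ for $|\theta|\le T$. The oscillation of $\psi$ is $|I|+2\Gamma$, so integration gives
\begin{equation}\label{intupper}
 \int_{-T}^T\P_\theta(A)\,d\theta\le\frac{C(T)}s\qquad\text{for every }T>0 .
\end{equation}
Also $\P_\theta(A)+\P_{-\theta}(A)\ge2e^{-\theta^2/2}\P(A)$, because $\cosh(\theta V)\ge1$. Taking $T=1$ proves part (1).

For part (2), let $T=5(b+1+\Gamma)/\gamma$, and choose $s_0\ge T$ with $I\subset[-s_0,s_0]$. For $|\theta|\le T$ we have $|\theta|w_y/s\le1$, so \eqref{russo} gives $\frac d{d\theta}\E_\theta X\ge\gamma s/5$. Hence $\E_TX\ge(1+\Gamma)s$ and $\E_{-T}X\le-(1+\Gamma)s$. By the Efron--Stein inequality, the variance of $X$ under each $\P_\theta$ is at most $\Gamma^2s^2/4$. Chebyshev's inequality yields
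\[
 \P_T(X>s)\ge3/4,\qquad\P_{-T}(X<-s)\ge3/4 .
\]
Now let $\psi'$ be the indicator of the open middle half of $I$. The last display implies $\E_T\psi(X)-\E_{-T}\psi(X)\ge|I|/4$. Since $\Gamma w_y\le|I|/4$, the increment in \eqref{russo} vanishes outside $A$, and it is always at most $\Gamma w_y$. The derivative is therefore at most $\frac12\Gamma s\,\P_\theta(A)$, and
\begin{equation}\label{intlower}
 \int_{-T}^T\P_\theta(A)\,d\theta\ge\frac{|I|}{2\Gamma s}.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
 \P_\theta(A)^2\le\P(A)\,\E[e^{2\theta V};A]\le e^{2\theta^2}\,\P(A)\,\P_{2\theta}(A).
\]
Integrate over $|\theta|\le T$. By \eqref{intlower} and Cauchy--Schwarz, the left side gives at least $c/s^2$. By \eqref{intupper} with $2T$ in place of $T$, the right side gives at most $C\,\P(A)/s$. Thus $\P(A)\ge c/s$. \qed

\end{document}
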